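\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Si}{\Sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\Dia}{\mathbf{Dia}}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\textsc{Representations\\of\\nets of $\rC^*$-algebras over spacetimes}}
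\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruzzi and Vasselli proved that every net of $\rC^*$-algebras over $S^1$ has faithful
representations, and raised the question for other manifolds. We show that, for arbitrary nets,
only the circle and the Euclidean spaces have this property. For locally covariant quantum field
theories we obtain a dichotomy. Every theory given on diamonds is faithfully representable over a
four-dimensional globally hyperbolic spacetime, unless the Cauchy surface is a spherical space form
$S^3/\Gamma$. Over all the exceptional spacetimes, de Sitter space among them, there is a causal,
weakly additive, split theory, with simple algebras and the time-slice property, that has no
representation at all. Finally, we prove that a causal split net over $S^1$ with a localized action
of the diffeomorphism group has a faithful representation on a single Hilbert space.
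\end{abstract}

\section{Introduction}

An algebraic quantum field theory assigns a $\rC^*$-algebra to each topologically trivial region of
a spacetime, and an embedding of algebras to each inclusion of regions. Before one can speak of
charges or sectors, these algebras have to be represented coherently on Hilbert spaces. In Minkowski
space this is automatic, because the double cones are directed and the net has an inductive limit.
On a spacetime that is spatially compact or not simply connected the regions are not directed. The
substitute for the inductive limit is then Fredenhagen's universal algebra \cite{Fre}, now a standard
local-to-global construction \cite{BSc}, and nothing in its definition prevents it from being zero.
Accordingly, the theory of sectors on curved spacetimes takes the existence of a faithful
representation as a hypothesis \cite{Ruz,BR}.

Ruzzi and Vasselli \cite{RV1} turned this hypothesis into a problem. They work with the
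representations of \cite{BR}, which may carry a holonomy. A net is \emph{injective} if it has a
faithful representation and \emph{degenerate} if it has no representation, and they give examples of
both kinds. In \cite{RV2} they proved that every net over the circle is injective. Two of the
questions closing that paper are whether injectivity can be proved on other manifolds, and whether on
the circle one can do without holonomy. We answer both.

For arbitrary nets the first answer is negative: every manifold other than $S^1$ and $\bR^n$ carries
a degenerate net (Theorem \ref{t:manifolds}). The nets of interest in physics, however, come from
locally covariant theories \cite{BFV}, and for them our main result, Theorem \ref{t:main}, gives a
complete answer in four dimensions. \emph{Every locally covariant theory on diamonds is injective
over a given globally hyperbolic spacetime if, and only if, the Cauchy surface is non-compact or has
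infinite fundamental group.} No axiom besides covariance is needed for the positive half, which
covers for instance all spatially flat or hyperbolic universes. In the remaining case, that of the
spherical space forms, we construct one theory which is degenerate over all such spacetimes. It is
causal, weakly additive and split, it has the time-slice property, and its algebras are simple. So
these axioms together do not ensure that a theory given on diamonds exists in a closed universe.

On the circle, holonomy cannot be avoided in general, even for causal and covariant nets. We prove
that it can be avoided for causal nets with a localized action of the diffeomorphism group and the
split property (Theorem \ref{t:circle}). No vacuum or other reference representation is assumed.

The positive half of the main theorem reduces, as in \cite{RV2}, to finite families of regions. We
lift such a family to the universal cover and transplant it into a spacetime with Cauchy surface
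$\bR^3$, modifying the metric somewhat in the spirit of \cite{FNW}. This is possible thanks to the
loop theorem and the Poincar\'e conjecture. The negative half rests on the maximum principle, applied
on Low's space of light rays \cite{Low}. For finite posets, a combinatorial criterion for the
existence of amalgams without holonomy is due to Chen \cite{Che}; we do not use it. Two topological
lemmas are postponed to Appendix \ref{App}.

\section{Some preliminaries on nets}
\label{A}

\subsection{Posets}
\label{Aa}

Manifolds are smooth, connected and without boundary, unless otherwise stated. A \emph{disc} in an
$n$-manifold $X$ is the image of the open unit ball under a smooth embedding of the closed unit ball
of $\bR^n$, and a \emph{cell} is the closure of a disc. The discs, ordered by inclusion, form a
poset $\cD(X)$. The poset $\cD(S^1)$ is the one studied in \cite{RV2}. We use the disc theorem
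\cite{Pal}: a smooth embedding of the closed unit ball in $\bR^n$ extends to a diffeomorphism of
$\bR^n$.

A \emph{spacetime} is a four-dimensional, oriented and time-oriented, globally hyperbolic Lorentzian
manifold $M$. Cauchy surfaces are smooth and spacelike. We need two results of Bernal and S\'anchez
\cite{BS1,BS2}. First, any Cauchy surface $\Si$ is the slice $t=0$ of a splitting
\begin{equation}
\label{e:split}
M=\bR\times\Si\ ,\qquad g=-\beta\,dt^2+g_t\ ,
\end{equation}
in which $\beta>0$, each $g_t$ is Riemannian and each slice is a Cauchy surface. The projection onto
$\Si$ is then a diffeomorphism on every Cauchy surface. Secondly, any compact, acausal, spacelike
submanifold with boundary lies in a Cauchy surface.

As in \cite{BR}, a \emph{diamond} is the domain of dependence $D(G)$ of a disc $G$ of some Cauchy
surface, provided that it is relatively compact. It is open, contractible and causally convex, and
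has $G$ as a Cauchy surface. The diamonds form a base $K(M)$ for the topology of $M$.

Let $K$ be $\cD(X)$ or $K(M)$, and let $q$ denote the universal covering map of $X$ or $M$. A
\emph{lift} of $o\in K$ is a component of $q^{-1}(o)$. The lifts form a poset $\wt K$. We speak of
lifted discs and lifted diamonds, and the closure of a lifted disc is a \emph{lifted cell}.

\subsection{Nets, representations and injectivity}
\label{Ab}

A \emph{net} $(\cA,\jmath)_K$ over a poset $K$ consists of non-zero unital $\rC^*$-algebras $\cA_o$
and unital monomorphisms $\jmath_{ao}:\cA_o\to\cA_a$, $o\le a$, depending functorially on the
inclusion. A \emph{representation} consists of unital representations $\pi_o$ of $\cA_o$ on non-zero
Hilbert spaces $\cH_o$, and of unitaries $U_{ao}:\cH_o\to\cH_a$, such that
\[
U_{ao}\,\pi_o(A)=\pi_a(\jmath_{ao}(A))\,U_{ao}\ ,\qquad U_{ba}\,U_{ao}=U_{bo}\ ,\qquad o\le a\le b\ .
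\]
It is \emph{faithful} if every $\pi_o$ is. It is a \emph{Hilbert space representation} if all the
$\cH_o$ coincide and all the $U_{ao}$ are the identity; these are the representations of
Fredenhagen's universal algebra. Injective and degenerate nets are defined in \cite{RV1} through the
enveloping net bundle. It is shown there that they are, respectively, the nets with a faithful
representation and the nets with no representation, and we use only this description.

A net over $K$ pulls back to a \emph{lifted net} over $\wt K$.

\begin{lemma}
\label{l:lift}
Let $K$ be $\cD(X)$ or $K(M)$.
(i) If a net over $K$ has a representation, the lifted net has a Hilbert space representation.
(ii) If the lifted net has a faithful Hilbert space representation, the net is injective.
\end{lemma}

\begin{proof}
$(i)$ The poset $\wt K$ is a base of connected, simply connected open sets of a simply connected
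manifold, so it is simply connected \cite{Ruz}. Over such a poset every representation is equivalent
to a Hilbert space representation \cite{BR,RV1}. Apply this to the pulled back representation.

$(ii)$ Let $\rho$ be the given representation. Put $\pi_o:=\bigoplus\rho_{\tilde o}$, the sum running
over the lifts $\tilde o$ of $o$. For $o\le a$, inclusion is a bijection between the lifts of $o$ and
those of $a$. Let $U_{ao}$ match the summands accordingly.
\end{proof}

The next lemma is a simple counterpart of the theorem on inductive limits in \cite{RV2}.

\begin{lemma}
\label{l:finite}
Assume that the restriction of a net to each finite subset $P$ of its poset has a faithful Hilbert
space representation $\pi^P$. Then the net has a faithful Hilbert space representation, in which two
fibres commute if they do so in every $\pi^P$ where both are represented.
\end{lemma}

\begin{proof}
Let $B$ be the quotient of $\prod_P\cB(\cH_P)$ by the families that tend to zero in norm along the
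directed set of finite subsets. Send $A\in\cA_o$ to the class of the family equal to $\pi^P_o(A)$ for
$P\ni o$, and to zero otherwise. These maps are unital, isometric and compatible with $\jmath$.
Compose them with a faithful representation of $B$.
\end{proof}

\subsection{Locally covariant theories}
\label{Ac}

Let $\Dia$ be the category of spacetimes whose Cauchy surfaces are diffeomorphic to $\bR^3$. Its
morphisms are the isometric embeddings which preserve both orientations and have causally convex
image. A \emph{theory} is a functor $\fA$ from $\Dia$ to non-zero unital $\rC^*$-algebras and unital
monomorphisms. This is the definition of \cite{BFV}, restricted to topologically trivial spacetimes.
For \emph{every} spacetime $M$, a theory induces the net $o\mapsto\fA(o)$ over $K(M)$. We say that a
theory
\begin{itemize}
\item is \emph{causal} if the images of $\fA(\psi_1)$ and $\fA(\psi_2)$ commute whenever
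$\psi_i:N_i\to N$ have causally disjoint images;
\item has the \emph{time-slice property} if $\fA(\psi)$ is onto whenever the image of $\psi$ contains
a Cauchy surface;
\item is \emph{split} if, whenever $\psi:N\to N'$ has relatively compact image, the image of
$\fA(\psi)$ lies in a unital subalgebra of $\fA(N')$ that is a type I factor;
\item is \emph{weakly additive} if each $\fA(N)$ has a faithful representation in which it lies in
the von Neumann algebra generated by the $\fA(o_i)$, for every family of diamonds $o_i\in K(N)$
covering a Cauchy surface.
\end{itemize}

\section{Nets over manifolds}
\label{B}

We first show that the theorem of \cite{RV2} has no analogue on other manifolds. The counterexamples
are commutative, so causality is of no help.

\begin{theorem}
\label{t:manifolds}
Every net over $\cD(X)$ is injective if $X$ is diffeomorphic to $S^1$ or to some $\bR^n$. For any
other manifold $X$ there is a degenerate net of finite-dimensional commutative $\rC^*$-algebras over
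$\cD(X)$.
\end{theorem}

\begin{proof}
The case of $S^1$ is the main theorem of \cite{RV2}, and $\cD(\bR^n)$ is directed. Any other $X$ has
dimension $n\ge2$. We define $\cA_G$ as the algebra of functions on a finite set $E_G$, with
surjective restriction maps $E_{G'}\to E_G$ for $G\subseteq G'$.

Suppose first that $\pi_1(X)\neq1$. Choose discs $a,b$ with disjoint closures, and lifts
$\tilde a,\tilde b$. A disc containing $a\cup b$ is \emph{direct} if one of its lifts contains
$\tilde a\cup\tilde b$. Of two such discs, one inside the other, both or neither are direct. An
element $s$ of $E_G$ assigns a value in $\bZ/3$ to each of $a,b$ that lies in $G$. If both lie in $G$
we require $s(a)-s(b)$ to be $1$ when $G$ is direct and $0$ otherwise.

If the net had a representation, Lemma \ref{l:lift} and the functions $\zeta^{s(a)},\zeta^{s(b)}$,
$\zeta=e^{2\pi i/3}$, would give a unitary $u(\cdot)$ for each lift of $a$ or $b$. By Lemma
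\ref{l:discs}$(i)$, any lift of $a$ and any lift of $b$ lie in a common lifted disc. For a deck
transformation $\gamma\ne1$ we would get
\[
u(\tilde a)=\zeta\,u(\tilde b)=\zeta\,u(\gamma\tilde a)=\zeta^2u(\gamma\tilde b)=\zeta^2u(\tilde a)\ ,
\]
which is absurd.

Now let $X$ be simply connected. Some compact set $C$ lies in no disc. Otherwise $X$ would be an
increasing union of cells, each in the interior of the next, and hence diffeomorphic to $\bR^n$ by the
disc theorem. Cover $C$ by geodesic balls $a_1,\dots,a_k$, so small that any two with intersecting
closures lie in a common disc. The other pairs do so by Lemma \ref{l:discs}$(i)$. No disc contains
all the $a_i$. Let $E_G$ be the set of injective maps from $\{i: a_i\subseteq G\}$ to
$\{1,\dots,k-1\}$.

In a Hilbert space representation let $e_{ij}$ be the projection expressing that $i$ is mapped to
$j$. Then $\sum_je_{ij}=1$, and $e_{ij}e_{i'j}=0$ for $i\ne i'$. Thus $k=\sum_{i,j}e_{ij}\le k-1$. By
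Lemma \ref{l:lift} the net is degenerate.
\end{proof}

\begin{remark}
Let $M=\bR\times\Si$ be ultrastatic, with $\Si$ complete. Then $D(G)$ is a diamond for every
$G\in\cD(\Si)$, and the projection $K(M)\to\cD(\Si)$ is a left inverse of $G\mapsto D(G)$. Pulling
back the nets above, we find degenerate commutative nets over $K(M)$ whenever $\Si\not\cong\bR^3$. A
positive result on spacetimes therefore needs some hypothesis, such as local covariance.
\end{remark}

\section{Nets over spacetimes}
\label{C}

Throughout this section $M=\bR\times\Si$ is a spacetime split as in \eqref{e:split}, and
$\wt M=\bR\times\wt\Si$ is its universal cover.

\subsection{Idea and scheme of the proof}
\label{Ca}

If $\wt\Si$ is not compact, its compact subsets embed in $\bR^3$ (Lemma \ref{l:three}). In
\S\ref{Cb} we deduce that finitely many lifted diamonds always fit into one object of $\Dia$. The
algebra of that object represents them faithfully, and \S\ref{Ab} does the rest.

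For compact $\wt\Si$ we want a theory describing a function without local maxima, since such
functions exist on every disc but not on a compact manifold. In \S\ref{Cc} we construct it on the
space of light rays, which makes causality and the time-slice property automatic. In \S\ref{Cd} we
show that it has no representation. The difficulty is that observables in different sheets of
$\wt M$ need not commute, so a representation does not produce a function on the whole cover. We
overcome this by cutting thin slits, chosen so that a given state hardly notices them.

\subsection{Non-compact universal cover}
\label{Cb}

\begin{lemma}
\label{l:embed}
Let $C\subset\wt\Si$ be compact, and let $V$ be an open neighbourhood of $C$, identified with an open
subset of $\bR^3$ in an orientation preserving way. There is an object $N=(\bR\times\bR^3,g')$ of
$\Dia$ such that $g'=g$ near $\bR\times C$, and such that every $g'$-causal curve meeting
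$\bR\times C$ lies in $\bR\times V$ and is $g$-causal.
\end{lemma}

\begin{proof}
Choose a smooth $f:\bR^3\to[0,1]$ equal to $0$ near $C$ and to $1$ outside a compact subset of $V$.
Choose a smooth $\chi:\bR^3\to[0,1]$ with compact support in $V$, equal to $1$ on $\{f\le1/2\}$. With
$\delta$ the Euclidean metric, put
\[
\beta':=\chi\beta+1-\chi\ ,\qquad
g':=-\beta'dt^2+\chi g_t+(1-\chi)\,\delta+100\,(1+t^2)^2\beta'\,df\otimes df\ .
\]
Over each compact time interval the Euclidean speed of $g'$-causal curves is bounded. Hence the
slices are Cauchy surfaces and $N\in\Dia$. Along a $g'$-causal curve
$|df/dt|\le(10(1+t^2))^{-1}$, so $f$ varies by at most $\pi/10<1/2$. A curve meeting $\bR\times C$
therefore stays in $\{f<1/2\}$, where $g'\ge g$ as quadratic forms.
\end{proof}

\begin{proposition}
\label{p:positive}
If $\wt\Si$ is not compact, every theory $\fA$ induces an injective net over $K(M)$. If $\fA$ is
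causal, there is a faithful representation in which the algebras of causally disjoint diamonds
commute, after transport by the unitaries $U_{ao}^{\pm1}$ along any path joining them in $K(M)$.
\end{proposition}

\begin{proof}
Let $P$ be a finite set of lifted diamonds. Each of them is causally convex in $\wt M$ and projects
onto a lifted disc of $\wt\Si$. So they all lie in $\bR\times C$ for some compact $C$. By Lemma
\ref{l:three}, $C$ has a neighbourhood that embeds in $\bR^3$. Let $N$ be given by Lemma
\ref{l:embed}.

A causal curve of $N$ with endpoints in $\tilde o\in P$ is a causal curve of $\wt M$, so it lies in
$\tilde o$. Thus $\psi_{\tilde o}:q(\tilde o)\cong\tilde o\subset N$ is a morphism of $\Dia$. For the
same reason, members of $P$ which are causally disjoint in $\wt M$ remain so in $N$. The
monomorphisms $\fA(\psi_{\tilde o})$, followed by a faithful representation of $\fA(N)$, form a
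faithful Hilbert space representation of the lifted net restricted to $P$. Lemmas \ref{l:finite} and
\ref{l:lift}$(ii)$ give injectivity.

For the last assertion, transport only permutes the summands in the proof of Lemma
\ref{l:lift}$(ii)$, and any two lifts of causally disjoint diamonds are causally disjoint.
\end{proof}

\subsection{A theory of light rays}
\label{Cc}

\paragraph{Light rays.}
For $N\in\Dia$ let $\cL(N)$ be the manifold of inextendible, unparametrized, future directed null
geodesics \cite{Low}. Each ray crosses a given Cauchy surface once, and this identifies $\cL(N)$
with the sphere bundle $\bR^3\times S^2$ of that surface. The rays meeting a compact subset of $N$
form a compact set. A causal curve meets a causally convex set in a connected piece, so a morphism
$N\to N'$ identifies $\cL(N)$ with an open subset of $\cL(N')$. This subset is all of $\cL(N')$ when
the image contains a Cauchy surface. Causally disjoint images give disjoint subsets.

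Call a continuous real function $h$ \emph{admissible} if it has no local maximum: there is no point
$y$ such that $h\le h(y)$ near $y$. This is a local condition. If $\max(h,k)$ has a local maximum at
$y$, so does each of $h,k$ that realizes the value at $y$. In particular the maximum of two
admissible functions is admissible.

Let $\Phi(N)$ be the set of admissible functions on $\cL(N)$, modulo additive constants. For a
non-empty compact $Y\subset\cL(N)$, let $\Phi_Y$ be the set of their restrictions to $Y$, again modulo
constants.

\begin{lemma}
\label{l:extend}
For a morphism $N\to N'$ and a compact $Y\subset\cL(N)$, the set $\Phi_Y$ is the same whether it is
computed in $N$ or in $N'$.
\end{lemma}

\begin{proof}
Given an admissible $h$ on $\cL(N)$, we have to extend $h|_Y$ to $\cL(N')$. Choose a cell $B$ in a
Cauchy surface of $N$ whose interior is crossed by all the rays of $Y$. It is acausal in $N'$, so it
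lies in a Cauchy surface of $N'$. By the disc theorem we can identify the latter with $\bR^3$ so that
$B$ is the unit ball.

Let $k=|x|^2-1$, where $x$ is the point at which a ray crosses this surface. Then $k$ is admissible
on $\cL(N')$, it is negative on $Y$, and $\{k\le0\}$ is a compact subset of $\cL(N)$. Adding a
constant, assume $h<0$ on $\{k\le0\}$. Take $\lambda>0$ so large that $\lambda k<h$ on $Y$. The
function equal to $\max(h,\lambda k)$ on $\{k\le0\}$ and to $\lambda k$ elsewhere is the required
extension.
\end{proof}

\paragraph{The algebras.}
For $h,h'$ in $\Phi(N)$, or in $\Phi_Y$, write $h\sim_Yh'$ if $h-h'$ is constant outside a compact
subset of the interior of $Y$. Since admissibility is local, restriction maps the $\sim_Y$-class of
$h\in\Phi(N)$ bijectively onto the class of $h|_Y$ in $\Phi_Y$. Through these bijections the von
Neumann algebra
\[
\cM_Y:=\prod_{F\in\Phi_Y/\sim_Y}\cB(\ell^2(F))
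\]
acts faithfully on $\ell^2(\Phi(N))$. It consists of the operators $T$ whose matrix element $T(h,h')$
vanishes unless $h\sim_Yh'$, and in that case depends only on $h|_Y$ and $h'|_Y$. It follows that
$\cM_Y\subseteq\cM_{Y'}$ for $Y\subseteq Y'$, and that this inclusion is determined by the
restriction map $\Phi_{Y'}\to\Phi_Y$. Define $\fL(N)$ as the norm closure of $\bigcup_Y\cM_Y$. By
Lemma \ref{l:extend}, morphisms induce unital monomorphisms, so $\fL$ is a theory.

\begin{proposition}
\label{p:axioms}
The theory $\fL$ is causal, split and weakly additive, and has the time-slice property. Every
$\fL(N)$ is simple.
\end{proposition}

\begin{proof}
The time-slice property is inherited from $\cL$. If $Y_1,Y_2$ are disjoint, a change of $h$ inside
one of them does not affect its restriction to the other, and two such changes can be made in either
order. So $\cM_{Y_1}$ and $\cM_{Y_2}$ commute, which gives causality.

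For the other properties, identify a Cauchy surface with $\bR^3$. Let $r$ be the norm of the point
where a ray crosses it, and put $Y_s:=\{r\le s\}$. After rescaling, any given compact set lies in the
interior of $Y_1$.

\emph{A barrier.} Let $h$ be admissible, with maximum $m$ on $Y_2$. Its maximum on $Y_3$ is attained
only where $r=3$, so $h(x)>m$ for some $x$ with $r(x)=3$. Fix $c$ with $m<c<h(x)$. For a complete
Riemannian metric on $\cL(N)$ put $k:=c-\mathrm{dist}(x,\cdot)$. Moving towards $x$ along a minimizing
geodesic, one sees that $k-\varphi$ has no local maximum different from $x$ whenever $\varphi$ has
Lipschitz constant less than $1$. Take the metric very small on the connected set $\{2\le r\le3\}$
and very large on a shell inside $\{3<r<7/2\}$. Then
\[
k>m\ \text{ on }\{r=2\}\ ,\qquad k<h\ \text{ on }\{7/2\le r\le4\}\ .
\]
We can arrange in addition \emph{either} (a) that $k$ is below a prescribed number on $Y_1$, by taking
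the metric large on a shell inside $\{1<r<2\}$, \emph{or} (b) that $k>m$ on $Y_2$, by taking it small
there.

\emph{The split property and simplicity.} Let $h'$ be another admissible function, and let $\lambda$
be so large that $h'-\lambda<m$ on $Y_2$. Using (a), choose $k$ with $k<h'-\lambda$ on $Y_1$. Define
\[
h_\lambda:=\max(h'-\lambda,k)\ \text{ on }Y_2\ ,\qquad
h_\lambda:=\max(h,k)\ \text{ on }\{2\le r\le4\}\ ,\qquad
h_\lambda:=h\ \text{ elsewhere}\ .
\]
This function equals $k$ near $\{r=2\}$ and $h$ on $\{r\ge7/2\}$. It is admissible because
$k(x)<h(x)$. Moreover $h_\lambda\sim_{Y_4}h$ and $h_\lambda=h'-\lambda$ on $Y_1$, and different
$\lambda$ give different elements of $\Phi_{Y_4}$. There are only continuum many continuous functions
on $Y_4$. So, for each class $F\subseteq\Phi_{Y_4}$, every fibre of the restriction map
$F\to\Phi_{Y_1}$ has the cardinality of the continuum.

The fibres over $\sim_{Y_1}$-equivalent elements are identified by changing the function inside
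$Y_1$, and these identifications are compatible with composition. Label one fibre for each class by
$\bR$ and transport the labels. We obtain a bijection $F\cong\Phi_{Y_1}\times\bR$ under which
$T\in\cM_{Y_1}$ acts on $\ell^2(F)$ as $T\otimes1$. Doing this for all $F$ gives
\[
\cM_{Y_1}\ \subseteq\ \cB(\ell^2(\Phi_{Y_1}))\otimes1\ \subseteq\ \cM_{Y_4}\ .
\]
A morphism with relatively compact image maps the whole algebra into some $\cM_Y$, so $\fL$ is split.

A non-zero closed ideal of $\fL(N)$ meets some $\cM_Y$ non-trivially, and we may assume
$Y\subseteq Y_1$. It then contains $e\otimes1$ for a projection $e$ of rank one. In each $\ell^2(F)$
the rank of $e\otimes1$ equals the dimension, so $e\otimes1$ is equivalent to $1$ in $\cM_{Y_4}$.
Hence $\fL(N)$ is simple.

\emph{Weak additivity.} Diamonds covering a Cauchy surface give an open cover of $\cL(N)$. Call $Y$
small if it lies in a member of the cover, and let $\mathcal{R}$ be the von Neumann algebra on
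$\ell^2(\Phi(N))$ generated by the $\cM_Y$ with $Y$ small. Since $\cL(N)$ is connected, an element of
$\Phi(N)$ is determined by its restrictions to small sets. So $\mathcal{R}$ contains the diagonal
projections of rank one. It therefore contains the matrix unit between any two functions which differ
only on a small set. It is enough to join any two admissible $h,h'$ that agree outside $Y_1$ by
finitely many such steps.

Both functions have the same maximum $m$ on $Y_2$. With $k$ as in (b), we have
$\max(h,k)=\max(h',k)$ on $Y_4$. For $\varphi\ge0$ with Lipschitz constant less than $1$, let
$h^\varphi$ be $\max(h,k-\varphi)$ on $Y_4$ and $h$ elsewhere. It is admissible, and equals $h$ when
$\varphi$ is a large constant. Let $\chi_1,\dots,\chi_l\ge0$ be smooth functions with small supports,
whose sum is at most $1$, and equal to $1$ on $Y_4$. For $\e>0$ small enough, the functions
$\varphi=t-\e(\chi_1+\dots+\chi_j)$, $0\le j\le l$, lead from $h^t$ to $h^{t-\e}$ in small steps, for
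every $t\ge\e$. Thus $h$ is joined to $h^0$. In the same way $h'$ is joined to $h'^{\,0}=h^0$.
\end{proof}

\subsection{Compact universal cover, and the main theorem}
\label{Cd}

\begin{proposition}
\label{p:negative}
If $\wt\Si$ is compact, the net induced by $\fL$ over $K(M)$ is degenerate.
\end{proposition}

\begin{proof}
Suppose that the net has a representation. By Lemma \ref{l:lift} the lifted net has a Hilbert space
representation $\rho$. Let $\omega$ be a vector state.

\emph{Step 1: comparing maxima.} Give $\Si$ a Riemannian metric and lift it to $\wt\Si$. By
compactness there is $r_0>0$, less than the injectivity radius of $\Si$, such that $(\pm1,y)$ is
joined to $(0,y')$ by a timelike curve whenever $d(y,y')<r_0$. Call a lifted disc $G\subset\wt\Si$
\emph{thin} if $qG$ contains no ball of radius $r_0$. In this case $D(qG)\subset[-1,1]\times\Si$ is a
diamond, and $G$ is the base of one of its lifts. Write $\rho_G$ for the corresponding representation
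of $\fL(D(qG))$.

For a compact $C\subset G$ and an admissible $h$, let $m_C$ be the maximum of $h$ on the rays crossing
$qC$, with $m_\emptyset=-\infty$. The indicator function of the inequality $m_C<m_{C'}$ is a diagonal
projection in $\fL(D(qG))$. Denote its image under $\rho_G$ by $p_G(C,C')$. For fixed $G$ these
projections commute, and they satisfy every Boolean relation that holds among the inequalities for
all $h$. They do not change when $G$ is replaced by a larger thin disc. We shall use that
\begin{equation}
\label{e:max}
m_{C\cup C'}=\max(m_C,m_{C'})\ ,\qquad m_C<m_{\partial B}\ \text{ if $C$ is interior to a cell }B\subset G\ .
\end{equation}
If $W,W'$ are disjoint open sets, then $C=(C\setminus W)\cup(C\setminus W')$. By \eqref{e:max} the
projections $p_G(C\setminus W,C)$ and $p_G(C\setminus W',C)$ are orthogonal. Consequently:
\begin{quote}
$(*)$ Given finitely many pairs $(G,C)$ and infinitely many pairwise disjoint open sets $W$, one can
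choose $W$ so that all the numbers $\omega(p_G(C\setminus W,C))$ are as small as desired.
\end{quote}

\emph{Step 2: spheres with slits.} Fix $r>0$ with $12r<r_0$, and cover $\wt\Si$ by open balls
$B(x_i,r)$, $i=1,\dots,n$. The balls $G_i:=B(x_i,3r)$ and $L_i:=B(x_i,6r)$ are thin lifted discs. We
construct spheres $S_i$ with centre $x_i$ and radius in $(r,2r)$, and compact sets $C_i\subseteq S_i$,
such that
\begin{equation}
\label{e:loss}
\omega\big(p_{G_i}(C_i,S_i)\big)<n^{-2}\ ,
\end{equation}
and such that each $C_i$ is covered by finitely many lifted cells in $G_i$ of diameter less than $r$,
\emph{all these cells having pairwise disjoint projections}.

Suppose that $S_i$ and a provisional $C_i$ have been chosen for $i<j$. As $I$ runs through infinitely
many disjoint open subintervals of $(r,2r)$, the sets
\[
W_I:=\{y\in\wt\Si: d(qy,qx_j)\in I\}
\]
are disjoint. Choose one of them by $(*)$ and remove it from all the $C_i$, $i<j$. Take the radius of
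$S_j$ in $I$, and put $C_j:=S_j$. At the end the sets $qC_i$ are pairwise disjoint.

Next take normal coordinates $y^1,y^2,y^3$ at $x_i$, and divide $[-3r,3r]$ into short intervals. For
each coordinate $y^k$ and each of these intervals, use $(*)$ to remove from $C_i$ a slab
$\{y^k\in I\}$, with $I$ an open subinterval. What remains of $C_i$ is covered by finitely many
disjoint closed boxes meeting it. If the intervals are short enough, the boxes are as small as we
wish, and those belonging to different $i$ have disjoint projections. Enlarge them slightly to cells.

Each $C_i$ has been reduced finitely many times. If $m_{C_i}<m_{S_i}$, the maximum drops at one of
these steps, and the probability of each drop is as small as we like. This gives \eqref{e:loss}.

\emph{Step 3: locally, no sphere is the highest.} Let $J_i$ be the set of $j\ne i$ with
$d(x_i,x_j)<3r$. For $j\in J_i$ we have $G_j\subseteq L_i$. The maximum $m_{S_i}$ is attained over a
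point of some $B(x_j,r)$, and then $j\in J_i$. By \eqref{e:max}, $m_{S_i}<m_{S_j}$. If moreover
$m_{C_j}=m_{S_j}$, then $m_{C_i}<m_{C_j}$. Hence the projection
\[
E_i:=\bigvee_{j\in J_i}p_{L_i}(C_i,C_j)
\qquad\text{satisfies}\qquad
1-E_i\le\sum_{j\in J_i}p_{G_j}(C_j,S_j)\ .
\]
By \eqref{e:loss},
\begin{equation}
\label{e:small}
\sum_{i=1}^n\omega(1-E_i)<1\ .
\end{equation}

\emph{Step 4: globally, some sphere is the highest.} A ball of radius $r$ in $\Si$ is connected, so
it is not covered by the small disjoint cells of Step 2. Thus there is a finite set $Z\subset\Si$
which misses the projected cells and meets every ball of radius $r_0$. Every lifted disc that misses
$q^{-1}Z$ is thin, and $\wt\Si\setminus q^{-1}Z$ is the universal cover of $\Si\setminus Z$. By Lemma
\ref{l:discs}$(i)$, applied to $\Si\setminus Z$, one such disc $G$ contains all the cells.

Let $j\in J_i$. Let $c$ and $c'$ be \emph{pieces} of $C_i$ and $C_j$, that is, their intersections
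with one of their cells. By Lemma \ref{l:discs}$(i)$, applied to $L_i\setminus q^{-1}Z$, the two cells
lie in a disc $G'\subseteq L_i$ that misses $q^{-1}Z$. By Lemma \ref{l:discs}$(ii)$, $G'$ is joined to
$G$ by a chain of inclusions among thin lifted discs containing both cells. Therefore
$p_{L_i}(c,c')=p_G(c,c')$. In either disc
\[
p(C_i,C_j)=\bigvee_{c'}\bigwedge_{c}\ p(c,c')\ ,
\]
where $c,c'$ run over the pieces. So $E_i=\bigvee_{j\in J_i}p_G(C_i,C_j)$.

Now all the $E_i$ are computed in the same disc. They commute, and their product is zero because one
of the numbers $m_{C_1},\dots,m_{C_n}$ is the largest. Hence $\sum_i(1-E_i)\ge1$, contradicting
\eqref{e:small}.
\end{proof}

\begin{theorem}
\label{t:main}
Let $M$ be a four-dimensional globally hyperbolic spacetime with Cauchy surface $\Si$. The following
are equivalent.
\begin{itemize}
\item[(i)] Every theory induces an injective net over $K(M)$.
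\item[(ii)] Every causal, split, weakly additive theory with simple algebras and the time-slice
property induces a nondegenerate net over $K(M)$.
\item[(iii)] $\Si$ is non-compact or $\pi_1(\Si)$ is infinite; equivalently, $\Si$ is not
diffeomorphic to a spherical space form $S^3/\Gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
The first form of $(iii)$ says that $\wt\Si$ is not compact. It is equivalent to the second by
Perelman's theorem that a closed $3$-manifold with finite fundamental group is a spherical space form
\cite{MTi}. So $(iii)\Rightarrow(i)$ is Proposition \ref{p:positive}, and $(i)\Rightarrow(ii)$ is
clear. Propositions \ref{p:axioms} and \ref{p:negative} give $(ii)\Rightarrow(iii)$.
\end{proof}

\begin{corollary}
\label{c:states}
Let $\fA$ be any theory.
(i) If $\Si$ is not a spherical space form and $\pi_1(\Si)$ is amenable, the algebras $\fA(o)$,
$o\in K(M)$, admit a compatible family of states.
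(ii) If every compact subset of $\Si$ has a neighbourhood that embeds in $\bR^3$, these algebras
embed in Fredenhagen's universal algebra.
\end{corollary}

\begin{proof}
$(i)$ A nondegenerate net over a poset with amenable fundamental group has states \cite{RV1}, and
$\pi_1(K(M))\cong\pi_1(\Si)$ \cite{Ruz}. $(ii)$ Repeat the proofs of Lemma \ref{l:embed} and
Proposition \ref{p:positive} with $M$ in place of $\wt M$, stopping at Lemma \ref{l:finite}.
\end{proof}

\section{Hilbert space representations over $S^1$}
\label{D}

A net over $\cD(S^1)$ is \emph{causal} if the algebras of two disjoint intervals commute in the
algebra of any interval containing both. An \emph{action} of $\mathrm{Diff}^+(S^1)$ is a family of
isomorphisms $\alpha^g_o:\cA_o\to\cA_{go}$ compatible with composition and with $\jmath$; we require
no continuity. It is \emph{localized} if $\alpha^g_o$ is the identity whenever $g$ fixes $o$
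pointwise. A net of von Neumann algebras with normal inclusion maps is \emph{split} if, whenever $a$
contains the closure of $o$, there is a type I factor between $\jmath_{ao}(\cA_o)$ and $\cA_a$.

\begin{example}
\label{x:circle}
Let $\cA_o$ be the algebra of bounded functions on the set of non-decreasing maps $o\to\{0,1\}$. This
is a causal net of von Neumann algebras with a localized action. Evaluation at $x\in o$ is a
projection $e_x$, and $e_x\le e_y$, $e_x\neq e_y$, if $x$ precedes $y$ in $o$. Two distinct points of
$S^1$ precede each other in suitable intervals. So every Hilbert space representation identifies $e_x$
with $e_y$, and none is faithful.
\end{example}

The split property removes this obstruction. We cut the net along a type I factor, in the manner of
\cite{DL}, and glue the two ends. This resembles the cyclic fusion of \cite{BDH}, but no vacuum sector
is available here. Its place is taken by a diffeomorphism that stretches one of the ends.

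\begin{theorem}
\label{t:circle}
Every causal, split net of von Neumann algebras over $S^1$ with a localized action of
$\mathrm{Diff}^+(S^1)$ has a faithful Hilbert space representation.
\end{theorem}

\begin{proof}
Since the action is localized, each orientation preserving smooth embedding of the closure of an
interval induces an isomorphism of fibres, functorially. Fix an interval with a coordinate in
$[-10,10]$. Let $\mathcal{N}$ be its algebra, and $\cA(s,t)\subseteq\mathcal{N}$ that of the
subinterval $(s,t)$. Write $S^1=\bR/\bZ$. For $t-s<1$, the quotient map identifies $\cA(s,t)$ with the
fibre over the image of $(s,t)$. The identifications for $(s,t)$ and $(s+1,t+1)$ differ by the
isomorphism $\tau$ induced by translation.

By Lemma \ref{l:finite} it suffices to represent a finite family $P$ of intervals. Choose the origin
and a small $\delta>0$ so that none of them has an endpoint in $[-\delta,0]$. Each member of $P$ is
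then the image of an interval of one of two kinds:
\[
J\subset(0,1-\delta)\ ,\qquad\text{or}\qquad(-a,b)\ \text{ with }\ a>\delta,\ b>0,\ a+b<1\ .
\]
On the algebras of the first kind we use the inclusion $\cA(J)\subseteq\mathcal{N}$.

For the second kind, fix a type I factor $F$ with $\cA(-2,-\delta)\subseteq F\subseteq\cA(-3,0)$, and
put
\[
L_a:=F\cap\cA(-2,-a)'\ ,\qquad R_b:=F'\cap\cA(-3,b)\ .
\]
As $F$ is a type I factor, $\cA(-3,b)=F\,\overline\otimes\,R_b$. The subalgebra $\cA(-a,b)$ commutes
with $\cA(-2,-a)\subseteq F$. By the commutation theorem for tensor products,
\[
\cA(-a,b)\subseteq L_a\,\overline\otimes\,R_b\ .
\]
Let $\theta:\cA(-3,0)\to\mathcal{N}$ be induced by an embedding $e$ of $[-3,0]$ with $e(t)=t+1$ on
$[-1,0]$ and $e(-2)=-4$. Then $\theta(L_a)$ commutes with $\theta(\cA(-2,-a))=\cA(-4,1-a)$. Since
$b<1-a$, there is a type I factor $F_1$ with
\[
R_b\subseteq\cA(-3,b)\subseteq F_1\subseteq\cA(-4,1-a)\ .
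\]
So $R_b$ and $\theta(L_a)$ lie in the two tensor factors of
$\mathcal{N}=F_1\,\overline\otimes\,(F_1'\cap\mathcal{N})$. Hence $l\otimes r\mapsto\theta(l)\,r$
extends to a normal unital monomorphism $\mu_{a,b}:L_a\,\overline\otimes\,R_b\to\mathcal{N}$. We use
its restriction to $\cA(-a,b)$.

It remains to check compatibility. An interval of the second kind is never contained in one of the
first. If $a\le a'$ and $b\le b'$, then $L_a\subseteq L_{a'}$ and $R_b\subseteq R_{b'}$, and
$\mu_{a',b'}$ extends $\mu_{a,b}$ by normality. Finally, suppose that the image of $J$ lies in that of
$(-a,b)$. Either $J\subseteq(0,b)$; then $\cA(J)\subseteq R_b$, where $\mu_{a,b}$ is the identity. Or
$J-1\subseteq(-a,-\delta)$; then $\cA(J-1)\subseteq L_a$, and on this algebra $\mu_{a,b}=\theta=\tau$.
Thus we have compatible monomorphisms of the fibres over $P$ into $\mathcal{N}$, as required.
\end{proof}

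\section{Comments and outlook}
\label{Z}

\noindent 1. The type I factors of $\fL$ act on non-separable spaces, and we claim for $\fL$ neither
continuity of the action of isometries nor a vacuum. We do not know whether a theory with a faithful
positive energy vacuum in Minkowski space can be degenerate over $\bR\times S^3$. Theorem
\ref{t:main} shows that a proof to the contrary must use more than the axioms of \S\ref{Ac}.\smallskip

\noindent 2. As in \cite{RV1,RV2}, our representations are representations of $\rC^*$-algebras.
Those built for finite families of regions can be taken normal when the net consists of von Neumann
algebras with normal maps, but Lemma \ref{l:finite} does not preserve normality.\smallskip

\noindent 3. Proposition \ref{p:positive} holds, with the same proof, for Cauchy surfaces of any
dimension $n$ whose universal cover has all its compact subsets embeddable in $\bR^n$ together with a
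neighbourhood. We have not determined the exact class of spacetimes in higher dimensions, nor the
exact class on which every theory has a faithful Hilbert space representation.\smallskip

\noindent 4. The net of Example \ref{x:circle} has non-faithful Hilbert space representations. We do
not know whether the universal algebra of a causal net over $S^1$ with a localized action can vanish.

\appendix

\section{Topological lemmas}
\label{App}

\subsection{Discs containing given cells}

\begin{lemma}
\label{l:discs}
Let $X$ be a manifold of dimension $n\ge2$, and let $B_1,\dots,B_k$ be lifted cells with pairwise
disjoint projections.
\begin{itemize}
\item[(i)] Some lifted disc contains all the $B_i$.
\item[(ii)] If $n\ge3$, the poset of lifted discs containing $B_1\cup B_2$ is connected.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal{G}$ be the group of diffeomorphisms of $\wt X$ obtained by lifting compactly supported
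isotopies of $X$ that start at the identity. It permutes the lifted discs. Let
$F_k\subset\wt X^k$ be the set of $k$-tuples with distinct projections. It is the complement of
finitely many closed submanifolds of codimension $n$. So it is connected, and $F_2$ is simply
connected when $n\ge3$. The orbits of $\mathcal{G}$ in $F_k$ are open, so the action is transitive.

Fix interior points $x_i\in B_i$. There are elements of $\mathcal{G}$ that \emph{shrink} each $B_i$
into a prescribed neighbourhood of $x_i$, by an isotopy of $X$ supported in a prescribed
neighbourhood of $\bigcup qB_i$.

$(i)$ By transitivity, some lifted disc $G$ contains the points $x_i$. If $\psi$ shrinks the cells
into $G$, then $\psi^{-1}G$ contains them.

$(ii)$ We first treat points. Let $P$ be the set of pairs $(z,[G])$, where $z\in F_2$ and $[G]$ is a
component of the poset of lifted discs containing both points of $z$. A finite chain of discs
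containing $z$ also contains all nearby pairs. So $P$ has a topology in which the maps
$z\mapsto(z,[G])$ are local inverses of the projection $P\to F_2$.

This projection is a covering. Indeed, for $z$ in a neighbourhood $V$ of $z_0$, choose
$\psi_z\in\mathcal{G}$ depending smoothly on $z$, with $\psi_z(z_0)=z$. The maps
$z\mapsto(z,[\psi_zG])$, as $[G]$ runs through the fibre over $z_0$, are sections over $V$ whose
images partition the preimage of $V$. They are continuous because, for $z$ near any $z_1$, the discs
$\psi_zG$ all contain one fixed disc containing $z_1$.

The space $P$ is connected. The pairs of distinct points of a disc $G$ give a connected subset of
$P$, this subset grows with $G$, and the poset of lifted discs is connected. Since $F_2$ is simply
connected, $P\to F_2$ is bijective.

Now let $G,G'$ contain $B_1\cup B_2$. By the above they are joined by a chain of inclusions among
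lifted discs $G_j$ containing $x_1$ and $x_2$. Let $\psi$ shrink the two cells into $\bigcap_jG_j$,
by an isotopy supported in $qG\cap qG'$. Then $\psi$ preserves $G$ and $G'$, and the discs
$\psi^{-1}G_j$ form the required chain.
\end{proof}

\subsection{Simply connected three-manifolds}

The following consequence of the Poincar\'e conjecture belongs to a classical circle of ideas; see
\cite{MTh} for related results. We include a proof. It uses Perelman's theorem that a closed simply
connected $3$-manifold is diffeomorphic to $S^3$ \cite{MTi}, and the loop theorem in the following
form \cite[\S3.1]{Hat}. Let $S$ be a closed two-sided surface in a $3$-manifold, not necessarily
connected, and suppose that some component is not $\pi_1$-injective. Then there is an embedded closed
$2$-disc $\Delta$ such that $\Delta\cap S=\partial\Delta$ is not null-homotopic in $S$.

\begin{lemma}
\label{l:three}
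Every compact subset of a non-compact, simply connected $3$-manifold $W$ has a neighbourhood that
embeds in $\bR^3$.
\end{lemma}

\begin{proof}
Let $Q_0$ be a compact connected $3$-dimensional submanifold with boundary, containing the given set
in its interior. If some component of $\partial Q_k$ is not a sphere, the loop theorem gives a disc
$\Delta$ for $\partial Q_k$. If $\Delta$ lies outside $Q_k$, form $Q_{k+1}$ by adding a thin
neighbourhood of $\Delta$. If it lies inside, remove such a neighbourhood. The sum of the squares of
the genera of the boundary components decreases strictly, so we reach some $Q_m$ bounded by spheres.
By van Kampen's theorem the components of $Q_m$ are simply connected. Capping off the spheres and
applying Perelman's theorem, we see that each of them embeds in $S^3$.

We show by descending induction that each component of $Q_k$ embeds in $S^3$. This is clear if
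$Q_k\subset Q_{k+1}$. Otherwise one component $Q$ of $Q_k$ arises by attaching a $1$-handle to one or
two components of $Q_{k+1}$, and the others are unchanged. If there are two, $Q$ is the boundary
connected sum of two submanifolds of $S^3$, and embeds in $S^3\#S^3=S^3$.

If there is only one, say $Q'$, both feet of the handle lie on the same component of $\partial Q'$.
For if not, a loop in $Q$ running once over the handle would cross a closed surface exactly once,
which is impossible in a simply connected manifold. Embed $Q'$ in $S^3$, and join the two feet by a
thin tube in the complementary region adjacent to that boundary component. As $Q$ is orientable, the
result is diffeomorphic to $Q$.

Thus $Q_0$ embeds in $S^3$. It has non-empty boundary, so the image misses a point.
\end{proof}

\end{document}
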